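\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\dbar}{\overline\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title[Higher direct images and duality]{Positivity of higher direct images
by duality and the Hodge--Riemann relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu Wang's theorem that, on a K\"ahler fibration, the
$q$-th direct image of $K_{\X/B}\otimes E$ is Griffiths-semipositive when $E$
is $q$-semipositive. A holomorphic section of the dual bundle is represented by
a $\partial^E$-closed form on the total space. The Laplacian of its squared norm
is then the fibre integral of two terms, each pointwise non-negative. No $L^2$-estimate
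and no Lie derivative is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set up}
Consider a K\"ahler manifold $(\X,\omega)$, a connected complex manifold $B$ of
dimension $m$, and a proper holomorphic submersion $\pi:\X\to B$ with
$n$-dimensional fibres $X_t$. Let $(E,h)$ be a Hermitian holomorphic vector
bundle on $\X$, with Chern connection $\partial^E+\dbar$ and curvature $\Theta$,
and write $E_t:=E|_{X_t}$. We fix $0\le q\le n$ and work under the hypothesis

\medskip
\textbf{A:} \emph{$t\mapsto\dim H^{n,q}(E_t)$ is a constant function on $B$.}
\medskip

Then $R^q\pi_*\mathcal O(K_{\X/B}\otimes E)$ is the sheaf of holomorphic sections
of a vector bundle $\HH^{n,q}$ with fibres $H^{n,q}(E_t)$. The norm of a class is
by definition the $L^2$-norm of its harmonic representative, taken with respect
to $\omega|_{X_t}$ and $h$.

\subsection{Main result}
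Put $\omega_k:=\omega^k/k!$ and $c_k:=i^{k^2}$, and let $\{\cdot,\cdot\}$ be the
sesquilinear pairing of $E$-valued forms given by $h$. The curvature condition is
the one in \cite{Wang}.

\begin{definition}\label{de:q}
Let $N=\dim\X$. We call $(E,h)$ $q$-semipositive with respect to $\omega$ if
\begin{equation}\label{eq:hyp}
c_{N-q-1}\{i\Theta\alpha,\alpha\}\wedge\omega_q\ge0
\end{equation}
for all $E$-valued forms $\alpha$ of bidegree $(N-q-1,0)$ on $\X$.
\end{definition}

Our purpose is to reprove the main theorem of that paper.

\begin{theorem}[Wang {\cite[Theorem 1.1]{Wang}}]\label{th:main}
If $\mathbf A$ holds and $(E,h)$ is $q$-semipositive with respect to $\omega$,
then $\HH^{n,q}$ is Griffiths-semipositive.
\end{theorem}

For $q=0$ the theorem goes back to Berndtsson \cite{Bern09}. Mourougane and
Takayama \cite{MT08} treated all $q$ for Nakano-semipositive $E$; see
\cite{QZZ,Wat} for recent extensions to pseudo-effective line bundles. These works
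obtain Nakano positivity, but their curvature hypotheses are stronger than
\eqref{eq:hyp} when $q>0$.

Wang's proof, of which \cite{Wang2} gives a variant, expresses the curvature of
$\HH^{n,q}$ through Lie derivatives along horizontal lifts. The negative term in
this expression is bounded by a H\"ormander estimate for an equation
$\dbar a=\partial^Eb+c$, with a regularized inverse of the curvature operator.
Two further computations are needed, one for the bracket of the horizontal lifts
and one to recombine the curvature terms. The proof below has none of these
steps. Once the dual bundle is described by base change and Serre duality, it
consists of two applications of the Hodge decomposition on fibres, the Leibniz
rule, and the pointwise Hodge--Riemann relation.

\medskip
\textbf{Remark A}: Several ideas are borrowed. Computing $i\partial\dbar$ of a
norm as a push-forward, after adjusting the representative to make a derivative
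primitive, is Berndtsson's method \cite{Bern09}; see also \cite{Bern15,BPW}. Forms of
bidegree $(n-q,0)$ paired against $\omega_q$ are used in \cite{MT08,Wang}, and
identity \eqref{eq:leibniz} is an instance of Siu's $\partial\dbar$-Bochner
formula \cite{Siu}. Testing positivity on sections of the dual is standard (see
\cite{BP}), and forms representing such sections also occur in \cite{QZZ}.

The point added here is the following. In \cite{Bern09,MT08} the Hodge star of a
harmonic form is holomorphic on the fibre, and the Hodge--Riemann relation is used
on the fibre. This holomorphicity is not available under \eqref{eq:hyp}. We show
that it is not needed if one takes forms that are $\partial^E$-closed on $\X$ and
uses the Hodge--Riemann relation \emph{on the total space}.

\medskip
\textbf{Remark B}: Wang deduces from Theorem \ref{th:main} a negativity criterion
for a generalized Weil--Petersson metric. He also notes that a further assumption
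on the harmonic spaces gives Nakano positivity. These are separate statements, and
we do not return to them.

\subsection{List of notations}\ \par
\medskip
1. $p:=n-q$. Forms are smooth, and forms of negative degree are zero.

2. $\alpha|_{X_t}$ is the pull-back of $\alpha$ to $X_t$. The phrase ``at points of
$X_t$'' refers instead to $\alpha$ as a form on $\X$.

3. $\pi_*$ is integration along fibres. It commutes with $\partial$ and $\dbar$.

4. $*$ is the complex linear Hodge star of a fibre, on which
$\dbar^*=-*\partial^E*$.

5. $G$ is the Green operator of the $\dbar$-Laplacian of a fibre.

\section{Motivation: the top direct image}

Suppose that $q=n$ and that $B$ is a disc. A holomorphic section of the dual of
$\HH^{n,n}$ is then a holomorphic section of $E^*$ over $\X$. Write it as
$h(\cdot,\gamma)$, where $\gamma$ is a section of $E$ with $\partial^E\gamma=0$. Its
squared norm is $\pi_*(|\gamma|^2\omega_n)$, and
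\[
i\partial\dbar\,\pi_*(|\gamma|^2\omega_n)
=\pi_*\big(\{i\Theta\gamma,\gamma\}\wedge\omega_n+|\dbar\gamma|^2\omega_{n+1}\big)\ge0 .
\]
So the dual bundle is seminegative.

For $q<n$, the section $\gamma$ becomes a $(p,0)$-form, and two things can go
wrong. Its $L^2$-norm may exceed the norm of the functional it represents, and the
term that is quadratic in $\dbar\gamma$ is no longer definite. On the other hand, we
are now free to change $\gamma$ by $\partial^E$-exact forms. One such change
removes each difficulty.

\section{Curvature formula}

\subsection{Standard facts}
Besides Serre duality and Hodge theory on a compact manifold \cite{Dem}, we use
the following. The first two facts are also those that make $\HH^{n,q}$ a
holomorphic bundle with a smooth metric.

\medskip
\textbf{(F1)} \emph{Base change} \cite[Chapter III]{BS}. Let $F$ be a holomorphic
vector bundle on $\X$ with $\dim H^k(X_t,F|_{X_t})$ constant. Then
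$R^k\pi_*\mathcal O(F)$ is locally free, and restriction identifies its fibre at
$t$ with $H^k(X_t,F|_{X_t})$. Thus its holomorphic sections are given, locally on
$B$, by $\dbar$-closed $F$-valued $(0,k)$-forms on the total space.

\medskip
\textbf{(F2)} \emph{Kodaira--Spencer} \cite{KS}. Under $\mathbf A$, the Green
operators on $E_t$-valued $(n,q)$-forms take smooth families of forms to smooth
families.

\medskip
\textbf{(F3)} \emph{Linear algebra} \cite[Section 1.2]{Huy}. On a Hermitian space
of dimension $N$, the map $\alpha\mapsto\omega_{N-k}\wedge\alpha$ is an isometry
from $(k,0)$-forms onto $(N,N-k)$-forms, equal to the Hodge star up to a constant
factor. The Hodge--Riemann relations give
\begin{align}
c_k\{\alpha,\alpha\}\wedge\omega_{N-k}&=|\alpha|^2\omega_N
&&\text{for $(k,0)$-forms }\alpha,\label{eq:HR0}\\
-c_{k+1}\{\eta,\eta\}\wedge\omega_{N-k-1}&=|\eta|^2\omega_N
&&\text{for $(k,1)$-forms $\eta$ with }\omega_{N-k}\wedge\eta=0.\label{eq:HR1}
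\end{align}

We need the Hodge decomposition in the following form.

\begin{lemma}\label{le:hodge}
For each $E_t$-valued $(n,k)$-form $f$ on $X_t$ there is an $E_t$-valued
$(n-k-1,0)$-form $s$ on $X_t$ such that $f-\omega_k\wedge\partial^Es$ is $\dbar$-closed.
One may take for $s$ a universal constant times $*\dbar Gf$.
\end{lemma}

\begin{proof}
The form $f-\dbar^*\dbar Gf$ is $\dbar$-closed. By (F3),
$\dbar^*\dbar Gf=-*\partial^E(*\dbar Gf)$ is a constant multiple of
$\omega_k\wedge\partial^E(*\dbar Gf)$.
\end{proof}

\subsection{Representatives of dual sections}
Until the proof of Theorem \ref{th:main}, $B$ is a disc with coordinate $t$, which
we may shrink around $0$, and $\mathbf A$ holds. Note that a form restricts to zero
on $X_t$ exactly when, at points of $X_t$, it lies in the ideal generated by $dt$
and $d\bar t$. Equivalently, its product with $dt\wedge d\bar t$ vanishes there.

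\begin{proposition}\label{pr:rep}
Let $\xi$ be a holomorphic section of $(\HH^{n,q})^*$. After shrinking $B$, there
is an $E$-valued $(p,0)$-form $\gamma$ on $\X$ with $\partial^E\gamma=0$ such that
\begin{itemize}
\item[(a)] $\|\xi\|^2=\pi_*(c_p\{\gamma,\gamma\}\wedge\omega_q)$;
\item[(b)] $dt\wedge d\bar t\wedge\omega_q\wedge\dbar\gamma=0$;
\item[(c)] at points of $X_0$ we have
$\omega_{q+1}\wedge\dbar\gamma=dt\wedge d\bar t\wedge g$ for some $(n,q+1)$-form $g$.
\end{itemize}
\end{proposition}

\begin{proof}
By Serre duality, $\int_{X_t}u\wedge v$ is a perfect pairing of $H^{n,q}(E_t)$
with $H^{0,p}(E_t^*)$, so (F1) applies to $R^p\pi_*\mathcal O(E^*)$. The pairing is
holomorphic in $t$. Indeed, holomorphic sections of the two direct images are given by
$\dbar$-closed forms $dt\wedge u$ and $v$ on $\X$, of bidegrees $(n+1,q)$ and
$(0,p)$, and then $\pi_*(dt\wedge u\wedge v)$ is $\dbar$-closed. Hence $\xi$ is
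given by a $\dbar$-closed $E^*$-valued $(0,p)$-form $v$ on $\X$.

Define $\gamma$ by $\{e,\gamma\}=v(e)$ for $e\in E$. If $e$ is a local holomorphic
section, then $\{e,\partial^E\gamma\}=\dbar\{e,\gamma\}=0$. Thus
\begin{equation}\label{eq:rep}
\partial^E\gamma=0,\qquad
\xi(t)[u]=\int_{X_t}\{u,\gamma\}\quad\text{for all }[u]\in H^{n,q}(E_t).
\end{equation}
Both properties persist when a $\partial^E$-exact form is added to $\gamma$, by
$(\partial^E)^2=0$ and Stokes' theorem. We do this twice.

\medskip
\emph{First correction.} Apply Lemma \ref{le:hodge} to
$(\omega_q\wedge\gamma)|_{X_t}$ for every $t$. By (F2) the resulting
$(p-1,0)$-forms depend smoothly on $t$, so a partition of unity gives a
$(p-1,0)$-form $s$ on $\X$ that restricts to them. Replace $\gamma$ by
$\gamma-\partial^Es$. Now $u_t:=(\omega_q\wedge\gamma)|_{X_t}$ is $\dbar$-closed for
every $t$, which is (b) because $d\omega=0$.

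Since $*u_t$ is a constant multiple of $\gamma|_{X_t}$, it is $\partial^E$-closed,
and so $u_t$ is harmonic. By \eqref{eq:rep} and (F3), the functional $c_p\,\xi(t)$ is
the inner product with $u_t$. Therefore $\|\xi(t)\|=\|u_t\|$, which is (a) by
\eqref{eq:HR0}.

\medskip
\emph{Second correction.} The form $\omega_{q+1}\wedge\gamma$ has bidegree
$(n+1,q+1)$, so it equals $dt\wedge f$ for some $(n,q+1)$-form $f$ on $\X$. Apply
Lemma \ref{le:hodge} to $f|_{X_0}$, and extend the resulting $(p-2,0)$-form to a
form $s'$ on $\X$. Replace $\gamma$ by
\[
\gamma+\partial^E(dt\wedge s')=\gamma-dt\wedge\partial^Es'.
\]
The restrictions of $\gamma$ to the fibres do not change, so (a) and (b) still
hold. The form $f$ is replaced by $f-\omega_{q+1}\wedge\partial^Es'$, so now
$(\dbar f)|_{X_0}=0$. Since $\omega_{q+1}\wedge\dbar\gamma=-dt\wedge\dbar f$, this
gives (c).
\end{proof}

\subsection{Curvature of $\HH^{n,q}$}

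\begin{theorem}\label{th:formula}
Let $\xi$ and $\gamma$ be as in Proposition \ref{pr:rep}. There is an $E$-valued
$(p,1)$-form $\eta$, defined at points of $X_0$, such that at $t=0$
\begin{equation}\label{eq:formula}
i\partial\dbar\|\xi\|^2=
\pi_*\big(c_p\{i\Theta\gamma,\gamma\}\wedge\omega_q+|\eta|^2\omega_{n+1}\big).
\end{equation}
\end{theorem}

\begin{proof}
From $\partial^E\gamma=0$ we get $\dbar\{\gamma,\gamma\}=\{\dbar\gamma,\gamma\}$ and
$\partial^E\dbar\gamma=\Theta\gamma$. Hence
$\partial\dbar\{\gamma,\gamma\}=\{\Theta\gamma,\gamma\}-(-1)^p\{\dbar\gamma,\dbar\gamma\}$.
As $c_{p+1}=i(-1)^pc_p$ and $d\omega=0$, property (a) yields
\begin{equation}\label{eq:leibniz}
i\partial\dbar\|\xi\|^2=\pi_*\big(c_p\{i\Theta\gamma,\gamma\}\wedge\omega_q
-c_{p+1}\{\dbar\gamma,\dbar\gamma\}\wedge\omega_q\big).
\end{equation}

The rest is linear algebra at a point of $X_0$. By (F3) on the fibre, there is a
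$(p-1,0)$-form $\sigma$ such that $\omega_{q+1}\wedge\sigma$ and the form $g$ in (c)
have the same restriction to $X_0$. Put
\[
\eta:=\dbar\gamma-dt\wedge d\bar t\wedge\sigma .
\]
Then $\omega_{q+1}\wedge\eta=0$ by (c). In the expansion of
$\{\eta,\eta\}\wedge\omega_q$, the two mixed terms vanish by (b), and the term
quadratic in $\sigma$ vanishes because $dt\wedge dt=0$. So \eqref{eq:HR1}, with
$N=n+1$ and $k=p$, gives
\[
-c_{p+1}\{\dbar\gamma,\dbar\gamma\}\wedge\omega_q
=-c_{p+1}\{\eta,\eta\}\wedge\omega_q=|\eta|^2\omega_{n+1}.
\]
Inserting this in \eqref{eq:leibniz} proves \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Griffiths semipositivity concerns one tangent direction at a time. It is therefore
enough to prove it at the centre of each coordinate disc
$\Delta=\{t^2=\dots=t^m=0\}$ in $B$. By (F1), $\HH^{n,q}|_\Delta$ is the Hermitian
holomorphic bundle attached to the family $\pi^{-1}(\Delta)\to\Delta$. This family
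is again $q$-semipositive: for a $(p,0)$-form $\beta$, condition \eqref{eq:hyp}
applied to $\alpha=\beta\wedge dt^2\wedge\dots\wedge dt^m$ says that
$c_p\{i\Theta\beta,\beta\}\wedge\omega_q$ restricts to a non-negative form on
$\pi^{-1}(\Delta)$. So we may assume that $B$ is a disc.

Let $D$ and $\Theta'_{t\bar t}$ be the Chern connection and the curvature of
$(\HH^{n,q})^*$. Any vector in the fibre at $0$ extends to a local holomorphic section
$\xi$ with $D\xi(0)=0$, and for such a section
\[
-(\Theta'_{t\bar t}\,\xi,\xi)=\frac{\partial^2\|\xi\|^2}{\partial t\,\partial\bar t}
\qquad\text{at }t=0 .
\]
The right-hand side is non-negative, by \eqref{eq:formula} and by \eqref{eq:hyp} with
$\alpha=\gamma$. Thus $(\HH^{n,q})^*$ is Griffiths-seminegative, and $\HH^{n,q}$ is
Griffiths-semipositive.
\end{proof}

\end{document}
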